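\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Az}{\mathcal{A}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\red}{\mathrm{red}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\charr}{char}
\DeclareMathOperator{\maxspec}{Maxspec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}
\title[Azumaya loci and discriminant ideals via eigenvalues]
{Azumaya loci and discriminant ideals via eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Brown and Yakimov that determines the zero sets of the discriminant ideals of a prime affine PI algebra and recovers the Azumaya locus from the top one. All parts of the theorem are proved in their original generality. The proof rests on one observation: modulo a maximal ideal of the center, the roots of the reduced characteristic polynomial of an element are its eigenvalues on the irreducible modules over that ideal. Braun's additivity principle, Amitsur's formula, M\"uller's theorem and the Artin--Procesi theorem are not needed.
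\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}\label{setting}
Fix an algebraically closed field $\KK$, of any characteristic. Consider a prime affine $\KK$-algebra $R$, of PI degree $n$, that is module-finite over its center $Z$. Each maximal ideal $\mm$ of $Z$ gives a finite dimensional algebra $R/\mm R$, the \emph{fiber} of $R$ at $\mm$. The \emph{Azumaya locus} of $R$ is
\[
\Az(R)=\{\mm\in\maxspec Z \mid R/\mm R\cong M_n(\KK)\}.
\]
(The other usual definitions are shown to agree with this one in \S\ref{suppl}.)

A trace $\tr\colon R\to Z$ gives rise to the discriminant ideals $D_\ell(R/Z,\tr)$ and the modified discriminant ideals $MD_\ell(R/Z,\tr)$ of $Z$, which are generated by $\ell\times\ell$ determinants of traces. Brown and Yakimov \cite{BY} expressed their zero sets through the irreducible modules of the fibers. For later work built on that result, see \cite{MWY}. Their proof draws on several substantial theorems about PI rings. Our aim is to replace those theorems by linear algebra and Nakayama's lemma.

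\subsection{Results}\label{results}
Write $\Irr_\mm(R)$ for the finite set of isomorphism classes of irreducible $R/\mm R$-modules, and $\tr_V$ for the character of $V\in\Irr_\mm(R)$. In the terminology of \cite{BY}, a trace $\tr\colon R\to Z$ is \emph{almost representation theoretic} if for every $\mm\in\maxspec Z$ there are scalars $s_\mm(V)\in\KK$ with
\begin{equation}\label{art}
\tr(a)\equiv\sum_{V\in\Irr_\mm(R)}s_\mm(V)\tr_V(a) \pmod{\mm}
\qquad\text{for all } a\in R.
\end{equation}
It is \emph{representation theoretic} if, moreover, $s_\mm(V)\neq0$ whenever $\mm\in\Az(R)$. The trace ring $T(R)$, the reduced trace $\tr_\red$, the standard trace $\tr_\st$ and the discriminant ideals are defined in Sect.~\ref{defs}.

\begin{mainthm}[Brown--Yakimov \cite{BY}]
Let $R$, $Z$ and $n$ be as in \S\ref{setting}, and suppose that $R=T(R)$, as is the case when $Z$ is normal. Let $\ell$ be a positive integer.
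\begin{enumerate}
\item[(a)] If $\tr$ is a representation theoretic trace, then
\[
\VV(D_{n^2}(R/Z,\tr))=\VV(MD_{n^2}(R/Z,\tr))=\maxspec Z\setminus\Az(R).
\]
\item[(b)] The map $\tr_\red$ is a representation theoretic trace.
\item[(c)] If $\charr\KK\notin[1,n]$, then so is $\tr_\st$.
\item[(d)] If $\tr$ is an almost representation theoretic trace, then
\begin{multline*}
\VV(D_\ell(R/Z,\tr))=\VV(MD_\ell(R/Z,\tr))\\
=\Big\{\mm\in\maxspec Z \;\Big|\; \sum_{V\in\Irr_\mm(R),\ s_\mm(V)\neq0}(\dim_\KK V)^2<\ell\Big\}.
\end{multline*}
\item[(e)] If $\charr\KK\notin[1,n]$, then
\begin{align*}
\VV(D_\ell(&R/Z,\tr_\red))=\VV(MD_\ell(R/Z,\tr_\red))\\
&=\big\{\mm\in\maxspec Z \;\big|\; \dim_\KK\big((R/\mm R)/J(R/\mm R)\big)<\ell\big\}\\
&=\Big\{\mm\in\maxspec Z \;\Big|\; \sum_{V\in\Irr_\mm(R)}(\dim_\KK V)^2<\ell\Big\}.
\end{align*}
\item[(f)] If $\ell>n^2$, then $D_\ell(R/Z,\tr)=MD_\ell(R/Z,\tr)=0$ for every trace $\tr$.
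\end{enumerate}
\end{mainthm}

The proof occupies \S\S\ref{fibers}--\ref{mainproof}. Apart from the standard facts needed to set up the statement, it uses only the Cayley--Hamilton theorem, Nakayama's lemma, the Artin--Wedderburn theorem and Cramer's rule.

\subsection{Idea of the proof}
Fix $\mm$ and let $a\in R$. We show that the roots of the reduced characteristic polynomial of $a$, taken modulo $\mm$, are the eigenvalues of $a$ on $\bigoplus_{V\in\Irr_\mm(R)}V$. Nothing is claimed about multiplicities. Since the action of $a$ on each $V$ can be prescribed at will, we can test this statement on three kinds of elements.

Elements acting as zero show that $\tr_\red$ satisfies \eqref{art}. Elements acting as idempotents of rank one show that its coefficients are the images of integers between $1$ and $n$. An element with distinct eigenvalues shows that $\sum_V\dim_\KK V\le n$, and that $\tr_\red$ is nonzero modulo $\mm$ when equality holds. The theorem then follows by writing the trace form in a basis of matrix units and applying Cramer's rule.

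\subsection{Historical remarks}
The proof in \cite[Sect.~3]{BY} is based on Braun's additivity principle \cite[Proposition~4]{B} and on a factorization of the reduced norm taken from Braun's proof. Amitsur's formula \cite{A} is used there to pass to the fibers. The Azumaya locus is handled by the Artin--Procesi theorem, through \cite[Theorem~III.1.6]{BG}, and by M\"uller's theorem \cite[Theorem~III.9.2]{BG}. In characteristic $0$, \cite[Sect.~4]{BY} gives a second approach, through Procesi's embedding theorem \cite{P1}. In any characteristic one could also appeal to the structure theory of multiplicative polynomial laws, for which see Chenevier \cite[Sect.~2]{Ch} and Procesi \cite{P2}. All these approaches attach to $\mm$ an $n$-dimensional semisimple module that realizes the reduced characteristic polynomials modulo $\mm$. The point of this paper is that no such module has to be constructed: it is enough to know the set of roots, for one element at a time.

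The tools themselves are old. Lemma~\ref{eigen} is a local form of the classical fact that an element of an order is a unit exactly when its reduced norm is one. Its counterpart for algebras over a field can be found in \cite[Sect.~4]{G}. Similar criteria for invertibility and nilpotence occur in \cite[Sect.~2]{Ch}, as does the device of extracting positive integers from idempotents. The use of Cramer's rule in Proposition~\ref{azumaya} is the usual discriminant argument from the theory of orders, cf.\ \cite[Sect.~10]{Re}. Lemma~\ref{gram} follows the rank computation in \cite[\S3.7]{BY}, whose underlying idea is traced in \cite[\S1.4]{BY} to Weierstrass and Molien. We add an explicit choice of a single tuple, which is what $D_\ell$ requires, valid also in characteristic $2$.

\subsection{Notation}
From now on $R$ satisfies the hypotheses of the Main Theorem. The zero set in $\maxspec Z$ of an ideal $I$ is written $\VV(I)$, and $J(B)$ is the Jacobson radical of an algebra $B$. The center $Z$ is a domain because $R$ is prime, and it is affine by the Artin--Tate lemma \cite[Lemma~13.9.10]{McR}. Hence $Z/\mm=\KK$ for all $\mm\in\maxspec Z$. Once $\mm$ is fixed, a bar denotes reduction modulo $\mm$ in $Z$ and in $Z[x]$.

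\section{Basic definitions}\label{defs}

\subsection{Trace maps}\label{traces}
A \emph{trace} on $R$ is a nonzero $Z$-linear map $\tr\colon R\to Z$ such that $\tr(ab)=\tr(ba)$ for all $a,b\in R$.

Denote by $Q$ the field of fractions of $Z$ and by $F$ an algebraic closure of $Q$. By Posner's theorem \cite[\S I.13.3]{BG}, $R$ embeds in $R\otimes_ZQ$, and the latter is a central simple $Q$-algebra of dimension $n^2$. We may therefore regard
\[
R\subseteq R\otimes_ZQ\subseteq R\otimes_ZF=M_n(F),
\]
with $Z$ consisting of scalar matrices. For $a\in R$, let $\det(a)$, $\tr_\red(a)$ and
\[
\chi_a(x)=\det(x-a)=x^n-\tr_\red(a)x^{n-1}+\dots+(-1)^n\det(a)
\]
be the determinant, trace and characteristic polynomial of the matrix $a$. These are the \emph{reduced} norm, trace and characteristic polynomial. The coefficients of $\chi_a$ lie in $Q$ \cite[Sect.~9]{Re}. The \emph{trace ring} $T(R)$ is obtained by adjoining them to $R$, for all $a\in R$. As $R\cap Q=Z$, the hypothesis $R=T(R)$ says exactly that
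\begin{equation}\label{integral}
\chi_a(x)\in Z[x]\qquad\text{for all } a\in R.
\end{equation}
Every $a\in R$ is integral over $Z$, hence so are its eigenvalues in $F$ and the coefficients of $\chi_a$. This is why \eqref{integral} holds when $Z$ is normal.

By \eqref{integral}, $\tr_\red$ maps $R$ to $Z$. It is nonzero because $R$ spans $M_n(F)$ over $F$, so it is a trace. The \emph{standard trace} $\tr_\st(a)$ is the trace of left multiplication by $a$ on the $Q$-vector space $R\otimes_ZQ$. Extending scalars to $F$ and splitting $M_n(F)$ into its $n$ columns gives
\begin{equation}\label{standard}
\tr_\st=n\tr_\red.
\end{equation}

\subsection{Discriminant ideals}
Given a trace $\tr$ and $\ell\ge1$, consider the determinants
\begin{equation}\label{minor}
\det\big([\tr(y_iy'_j)]_{i,j=1}^\ell\big),\qquad y_1,\dots,y_\ell,\ y'_1,\dots,y'_\ell\in R.
\end{equation}
They generate the \emph{modified discriminant ideal} $MD_\ell(R/Z,\tr)$ of $Z$, introduced in \cite{CPWZ}. Those with $y'_i=y_i$ for all $i$ generate the \emph{discriminant ideal} $D_\ell(R/Z,\tr)$. Thus
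\begin{equation}\label{incl}
D_\ell(R/Z,\tr)\subseteq MD_\ell(R/Z,\tr).
\end{equation}
The determinant \eqref{minor} is zero if $y_1,\dots,y_\ell$ are linearly dependent over $Q$. Indeed, after denominators are cleared, a relation among them gives the same relation among the rows of the matrix.

\section{Proof of the main result}\label{proof}

\subsection{Preliminaries on fibers}\label{fibers}
Fix $\mm\in\maxspec Z$. We use Nakayama's lemma in the following form: a finitely generated $Z$-module $M$ with $\mm M=M$ is annihilated by an element of $1+\mm$. In particular, $R/\mm R\neq0$. Write
\[
\Irr_\mm(R)=\{V_1,\dots,V_t\},\qquad d_i=\dim_\KK V_i,\qquad d=d_1+\dots+d_t\ge1.
\]
The action of $R$ on $V_1\oplus\dots\oplus V_t$ is a homomorphism to block diagonal matrices,
\[
\rho\colon R\longrightarrow S:=M_{d_1}(\KK)\times\dots\times M_{d_t}(\KK)\subseteq M_d(\KK),
\]
which sends $z\in Z$ to the scalar $\ol z$. By the Artin--Wedderburn theorem, it induces an isomorphism
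\begin{equation}\label{AW}
(R/\mm R)/J(R/\mm R)\cong S.
\end{equation}
So $\rho$ is surjective, and if $\rho(b)$ is invertible, then $b+\mm R$ is a unit of $R/\mm R$.

\begin{lemma}\label{eigen}
For every $a\in R$, the set of roots of $\ol{\chi_a}\in\KK[x]$ is the set of eigenvalues of $\rho(a)$.
\end{lemma}

\begin{proof}
Applying $\rho$ to the Cayley--Hamilton identity $\chi_a(a)=0$ gives $\ol{\chi_a}(\rho(a))=0$. So every eigenvalue is a root.

Suppose that $\lambda\in\KK$ is not an eigenvalue, and put $b=\lambda-a$. Then $\rho(b)$ is invertible, so $bR+\mm R=R$. By Nakayama's lemma, some $z\in1+\mm$ annihilates $R/bR$. Thus $z=bc$ with $c\in R$, and
\[
\chi_a(\lambda)\det(c)=\det(bc)=z^n\in1+\mm.
\]
Both factors on the left lie in $Z$ by \eqref{integral}. Hence $\ol{\chi_a}(\lambda)\neq0$.
\end{proof}

\subsection{The reduced trace on a fiber}
Put $\tau(a)=\ol{\tr_\red(a)}$ for $a\in R$. This is the sum of the $n$ roots of $\ol{\chi_a}$, counted with multiplicity.

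\begin{proposition}\label{reduced}
\leavevmode
\begin{enumerate}
\item[(a)] There are integers $k_1,\dots,k_t\in[1,n]$ such that $\tau=\sum_ik_i\tr_{V_i}$.
\item[(b)] We have $d\le n$. If $d=n$, then $\tau\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\rho(a)=0$, then all roots of $\ol{\chi_a}$ are $0$ by Lemma~\ref{eigen}, so $\tau(a)=0$. Hence $\tau$ factors through a linear functional on $S$, which vanishes on commutators. In each block, the matrices of trace zero are spanned by the commutators of matrix units
\[
e_{pq}=[e_{pp},e_{pq}],\qquad e_{pp}-e_{qq}=[e_{pq},e_{qp}]\qquad(p\neq q).
\]
Therefore $\tau=\sum_is_i\tr_{V_i}$ for some $s_i\in\KK$.

Choose $a$ so that $\rho(a)$ is the matrix unit $e_{11}$ of the $i$-th block. By Lemma~\ref{eigen}, $\ol{\chi_a}=x^{n-k_i}(x-1)^{k_i}$ with $1\le k_i\le n$. Thus $s_i=\tau(a)$ is the image of $k_i$ in $\KK$.

(b) As $\KK$ is infinite, we can choose $a$ so that $\rho(a)$ is diagonal, with $d$ distinct diagonal entries whose sum is nonzero. These entries are roots of $\ol{\chi_a}$, so $d\le n$. If $d=n$, they account for all $n$ roots, and their sum is $\tau(a)$.
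\end{proof}

\subsection{Trace forms on a fiber}

\begin{lemma}\label{gram}
Let $\tr$ be a trace and let $s_1,\dots,s_t\in\KK$ satisfy $\ol{\tr(a)}=\sum_is_i\tr_{V_i}(a)$ for all $a\in R$. Put $r=\sum_{s_i\neq0}d_i^2$.
\begin{enumerate}
\item[(a)] If $\ell>r$, then $MD_\ell(R/Z,\tr)\subseteq\mm$.
\item[(b)] If $1\le\ell\le r$, then $D_\ell(R/Z,\tr)\not\subseteq\mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S'$ be the product of the blocks of $S$ for which $s_i\neq0$. It is an $r$-dimensional quotient of $R$, and the bilinear form $(a,b)\mapsto\ol{\tr(ab)}$ factors through $S'\times S'$.

(a) Any $\ell$ elements of $S'$ are linearly dependent over $\KK$. So every determinant \eqref{minor} vanishes modulo $\mm$.

(b) The $r$ matrix units of $S'$ consist of $g\ge1$ diagonal ones and $h$ transposed pairs, where $g+2h=r$. If $\ell\ge2h$, take all the pairs and $\ell-2h$ diagonal units. Otherwise take $\lfloor\ell/2\rfloor$ pairs, and one diagonal unit if $\ell$ is odd. In both cases we get a set of $\ell$ matrix units that is closed under transposition. Lift them to $y_1,\dots,y_\ell\in R$.

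Two matrix units of $S'$ have nonzero pairing exactly when they are transposes of each other. So the matrix $[\,\ol{\tr(y_iy_j)}\,]$ has exactly one nonzero entry in each row and each column, and its determinant is nonzero.
\end{proof}

\subsection{A characterization of the Azumaya locus}

\begin{proposition}\label{azumaya}
If $d_i=n$ for some $i$, then $\mm\in\Az(R)$. Otherwise $\sum_id_i^2<n^2$.
\end{proposition}

\begin{proof}
If $d_i<n$ for all $i$, then $\sum_id_i^2<nd\le n^2$ by Proposition~\ref{reduced}(b).

Suppose that some $d_i$ equals $n$. By Proposition~\ref{reduced}, $t=1$ and $\tau$ is a nonzero multiple of $\tr_{V_1}$. Lemma~\ref{gram}(b) now provides $y_1,\dots,y_{n^2}\in R$ with
\[
\Delta:=\det\big([\tr_\red(y_iy_j)]\big)\notin\mm.
\]
As $\Delta\neq0$, the $y_i$ are linearly independent over $Q$, so they form a basis of $R\otimes_ZQ$. Write $a\in R$ as $\sum_iq_iy_i$ with $q_i\in Q$. Then
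\[
\sum_iq_i\tr_\red(y_iy_j)=\tr_\red(ay_j)\in Z\qquad\text{for all } j,
\]
and Cramer's rule gives $\Delta q_i\in Z$. Hence
\begin{equation}\label{cramer}
\Delta R\subseteq Zy_1+\dots+Zy_{n^2}.
\end{equation}
Since $\Delta$ acts on $R/\mm R$ as a nonzero scalar, it follows that $\dim_\KK R/\mm R\le n^2$. So the surjection $R/\mm R\to S=M_n(\KK)$ is an isomorphism.
\end{proof}

\subsection{Proof of the Main Theorem}\label{mainproof}
We begin with part (d), which is used for (a) and (e).

\smallskip\noindent
(d) Apply Lemma~\ref{gram} at each $\mm$, with $s_i=s_\mm(V_i)$. In view of \eqref{incl}, both ideals are contained in $\mm$ when $r<\ell$, and neither is when $r\ge\ell$.

\smallskip\noindent
(a) If $\mm\in\Az(R)$, the sum in (d) equals $n^2$, because the only irreducible module of the fiber has dimension $n$ and a nonzero coefficient. If $\mm\notin\Az(R)$, the sum is less than $n^2$ by Proposition~\ref{azumaya}. Now take $\ell=n^2$ in (d).

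\smallskip\noindent
(b) We saw in \S\ref{traces} that $\tr_\red$ is a trace, and it satisfies \eqref{art} by Proposition~\ref{reduced}(a). If $\mm\in\Az(R)$, then $t=1$ and $d=n$, so the only coefficient is nonzero by Proposition~\ref{reduced}(b).

\smallskip\noindent
(c) This follows from (b) and \eqref{standard}, since $n\neq0$ in $\KK$.

\smallskip\noindent
(e) The integers $k_i\in[1,n]$ of Proposition~\ref{reduced}(a) are nonzero in $\KK$. So for $\tr_\red$ the sum in (d) runs over all of $\Irr_\mm(R)$. By \eqref{AW}, it equals the dimension of $(R/\mm R)/J(R/\mm R)$.

\smallskip\noindent
(f) Any $\ell>n^2$ elements of $R$ are linearly dependent over $Q$, so all the determinants \eqref{minor} are zero. \qed

\subsection{Supplementary remarks}\label{suppl}
Neither of the following remarks is used above.

\smallskip\noindent
(a) \textbf{Other definitions of the Azumaya locus.} Our definition of $\Az(R)$ is that of \cite[\S1.1]{BY}. The equivalence of the following conditions, which is part of \cite[Theorem~3.1]{BY}, also comes out of the proof:
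\begin{enumerate}
\item[(i)] $R/\mm R\cong M_n(\KK)$;
\item[(ii)] $R_\mm$ is an Azumaya algebra over $Z_\mm$, that is, it is a free $Z_\mm$-module and the natural map $\mu\colon R_\mm\otimes_{Z_\mm}R_\mm^{\mathrm{op}}\to\End_{Z_\mm}(R_\mm)$ is bijective;
\item[(iii)] $R/\mm R$ is simple;
\item[(iv)] $R/\mm R$ is semisimple;
\item[(v)] $R/\mm R$ has an irreducible module of dimension $n$.
\end{enumerate}

Assume (i). By \eqref{cramer}, the $y_i$ form a $Z_\mm$-basis of $R_\mm$, so $\mu$ is a map between free modules of rank $n^4$. It is bijective modulo $\mm$, so its determinant is a unit and (ii) holds. If (ii) holds, reducing $\mu$ modulo $\mm$ shows that every ideal of $R/\mm R$ is stable under all $\KK$-linear endomorphisms. This gives (iii), which implies (iv).

Assume (iv). By Nakayama's lemma, lifts of a basis of $R/\mm R$ generate $R_\mm$ over $Z_\mm$, hence span $R\otimes_ZQ$ over $Q$. Thus $\sum_id_i^2=\dim_\KK R/\mm R\ge n^2$, and Proposition~\ref{azumaya} gives (v). The same proposition shows that (v) implies (i).

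\smallskip\noindent
(b) \textbf{Small characteristic.} For $p=\charr\KK$ arbitrary, part (d) and Proposition~\ref{reduced}(a) show that the common zero set of $D_\ell(R/Z,\tr_\red)$ and $MD_\ell(R/Z,\tr_\red)$ consists of those $\mm$ for which
\[
\sum_{p\,\nmid\,k_i}d_i^2<\ell.
\]
The coefficients in \eqref{art} are unique because $\rho$ is surjective. So this is the characteristic-free form of part (e) given in \cite[\S3.7]{BY}.

\end{document}
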